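# Sharp nonexistence results for Dirichlet problems under a one-sided bound on the primitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Martínez and Molino proved that $-\Delta u=f(u)$ has no nonzero Dirichlet solution in a bounded domain if $f$ is locally Lipschitz and its primitive $F$ is nonpositive. We replace $F\le0$ by a weaker, optimal condition on a projection of the domain. In dimension $N\ge2$ it allows $2F(s)\le\lambda s^2$, with an explicit $\lambda>0$, on every bounded domain. We find the best $\lambda$ for balls in all these dimensions and prove a sharp bound by the area in the plane. We also extend the nonexistence theorem to discontinuous nonlinearities, arbitrary open sets, and quasilinear and nonlocal operators.

## 1. Introduction

Let $F(s)=\int_0^s f$ and consider

$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

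In (P), $\Omega\subset\mathbb R^N$ is bounded and open, and a solution is a function in $C^2(\Omega)\cap C(\overline\Omega)$. Define

$$\lambda^*(\Omega)=\sup\{\lambda:\ \text{(P) has no nonzero solution for any locally Lipschitz $f$ with } 2F(s)\le\lambda s^2\text{ on }\mathbb R\}.$$

### 1.1 Known results

* López-Martínez and Molino [1] proved nonexistence for locally Lipschitz $f$ with $F\le0$ in bounded $C^{1,1}$ domains. Thus $\lambda^*(\Omega)\ge0$.
* Their proof builds on the necessary "area condition" for positive solutions, due to Clément–Sweers [2] and Dancer–Schmitt [3]. Loc and Schmitt [4] extended that condition to nonnegative solutions for the $p$-Laplacian, with continuous $f$, in smooth bounded domains. See [5] for a recent account.
* Carmona and Molino [6] proved the analogue of [1] for bounded solutions of the fractional Laplacian, again for locally Lipschitz $f$ and bounded $C^{1,1}$ domains. For more general nonlocal operators, Ros-Oton and Serra [7] have Pohozaev-type results in star-shaped domains.
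* Molino and Villegas [8] studied the condition $2F(s)\le\lambda s^2$. For smooth domains, $0\le\lambda^*(\Omega)\le\lambda_1(\Omega)$, the first Dirichlet eigenvalue. They settled the case $N=1$, where $\lambda^*=0$, and obtained partial results for $N\ge2$. In star-shaped domains, Pohozaev's identity gives $\lambda^*\ge\frac{N-2}{N}\lambda_1$.

To my knowledge, it was not known that $\lambda^*(\Omega)>0$ for all bounded domains when $N\ge2$, and $\lambda^*$ had not been computed for any such domain.

### 1.2 New results for the Laplacian

Write $x=(y,t)\in\mathbb R^{N-1}\times\mathbb R$.

**Theorem 1.** Let $N\ge2$, let $\omega\subset\mathbb R^{N-1}$ be a domain, and let $f$ be locally Lipschitz. Suppose that

$$G(w):=\int_\omega\Big(\tfrac12|\nabla w|^2-F(w)\Big)dy\ge0\qquad\text{for all }w\in C_c^\infty(\omega). \tag{H}$$

Then (P) has no nonzero solution in any bounded open set $\Omega\subset\omega\times\mathbb R$.

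Conversely, if (H) fails and $f(s)\operatorname{sign}s$ is bounded above, then (P) has a nonzero solution in some smooth bounded domain $\Omega\subset\omega\times\mathbb R$.

For $\omega=\mathbb R^{N-1}$, condition (H) is equivalent to $F\le0$, the hypothesis of [1]. In general (H) holds whenever $2F(s)\le\lambda_1(\omega)s^2$. Hence

$$\lambda^*(\Omega)\ge\lambda_1(\omega).$$

In particular, $\lambda^*(\Omega)\ge\pi^2/d^2$ if $\Omega$ lies between two parallel hyperplanes at distance $d$. The constant $\lambda_1(\omega)$ is optimal, because $\lambda_1(\Omega)\to\lambda_1(\omega)$ as $\Omega$ exhausts the cylinder.

Next, put $\Lambda_2=4$. For $N\ge3$, let $\beta=J_{N/2}/J_{N/2-1}$, a ratio of Bessel functions. Let $\rho$ be the smallest positive root of

$$\rho\,(1+\beta(\rho)^2)=2(N-1)\beta(\rho),\qquad\text{and put}\qquad \Lambda_N=\rho^2+\frac{2\rho}{\beta(\rho)}.$$

**Theorem 2.** Let $N\ge2$. Then $\lambda^*(B_R)=\Lambda_N/R^2$. More precisely:

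1. If $f$ is locally Lipschitz and $2F(s)\le\Lambda_Ns^2/R^2$ on $\mathbb R$, then (P) has no nonzero solution in any open set $\Omega\subset B_R$.
2. For each $\lambda>\Lambda_N/R^2$ there is $f\in C^\infty(\mathbb R)$ with $2F(s)\le\lambda s^2$ on $\mathbb R$ for which (P) has a positive solution in $B_R$.

For the unit ball of $\mathbb R^3$ this gives $\lambda^*\approx8.17$. The bounds recalled above are $\pi^2/3$ and $\pi^2$.

**Theorem 3.** Let $N=2$, let $f$ be continuous, and let $u$ solve (P) with $M=\max u>0$. Then

$$|\Omega|\,F(M)\ge2\pi M^2 .$$

Consequently $\lambda^*(\Omega)\ge4\pi/|\Omega|$, with equality for discs. The constant $2\pi$ is sharp.

### 1.3 Rough data and general operators

Let $N\ge1$, $1<p<\infty$ and $\delta_zu(x)=u(x+z)-u(x)$. Let $K\ge0$ be measurable with $\int\min(1,|z|^p)K(z)\,dz<\infty$. Set

$$E(u)=\int_{\mathbb R^N}A(y,\nabla u)\,dx+\frac1p\int_{\mathbb R^N}\!\int_{\mathbb R^N}|\delta_zu(x)|^pK(z)\,dz\,dx .$$

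We consider two cases.

* **(L)** $A(y,\xi)$ is measurable in $y$, convex and $C^1$ in $\xi$, and $c|\xi|^p\le A(y,\xi)\le C|\xi|^p$ with $c>0$. The kernel $K$ may vanish.
* **(NL)** The first term of $E$ is absent and $\int K=\infty$.

These cases include the Laplacian, the $p$-Laplacian, the fractional $p$-Laplacian, anisotropic and mixed operators, and kernels of order zero such as $|z|^{-N}\mathbf 1_{|z|<1}$.

Let $X=\{u\in L^p(\mathbb R^N):E(u)<\infty\}$ with its natural norm. It is a reflexive Banach space, equal to $W^{1,p}(\mathbb R^N)$ in case (L). The functional $E$ is convex and Gateaux differentiable on $X$. For open $\Omega$, let $X_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $X$.

A *weak solution* is a function $u\in X_0(\Omega)$ with $f(u)\in L^1_{\rm loc}(\Omega)$ and

$$\langle E'(u),\varphi\rangle=\int f(u)\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega). \tag{1}$$

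We call it *admissible* under the following assumptions.

* In case (L): $\Omega$ is any open set, possibly unbounded, $f$ is Borel and locally bounded, and $(f(u)\operatorname{sign}u)^+\in L^{p'}(\{|u|>a\})$ for every $a>0$, where $p'=p/(p-1)$. The last condition is automatic if $u$ is bounded.
* In case (NL): $\Omega$ is any bounded open set, $f$ is continuous, and $u$ is bounded.

For a function $w$ on $\mathbb R^{N-1}$, writing $z=(z',z_N)$, put

$$E_0(w)=\int_{\mathbb R^{N-1}}A\big(y,(\nabla w,0)\big)dy+\frac1p\int_{\mathbb R^{N-1}}\!\int_{\mathbb R^N}|w(y+z')-w(y)|^pK(z)\,dz\,dy .$$

For open $\omega\subset\mathbb R^{N-1}$, let $Y(\omega)=W_0^{1,p}(\omega)$ in case (L). In case (NL), let $Y(\omega)$ consist of the $w\in L^p$ with $E_0(w)<\infty$ that vanish a.e. outside $\omega$. If $N=1$, then $\mathbb R^0$ is a point of mass one and $E_0=0$.

**Theorem 4 (projection inequality).** Let $u$ be an admissible weak solution in $\Omega\subset\omega\times\mathbb R$, and let $v(y)=\operatorname{ess\,sup}_tu^+(y,t)$. Then $v\in L^p(\mathbb R^{N-1})$. For every $a>0$, we have $(v-a)^+\in Y(\omega)$ and

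$$E_0\big((v-a)^+\big)\le\int_{\{v>a\}}\Big(F(v)-\max_{[0,a]}F\Big)dy. \tag{2}$$

**Corollary 5.** Let $N\ge2$ and let $u$ be an admissible weak solution in $\Omega\subset\omega\times\mathbb R$.

1. If $F\le0$, then $u=0$.
2. If $pF(s)\le\lambda|s|^p$ on $\mathbb R$ for some $\lambda<\inf_{0\ne w\in Y(\omega)}pE_0(w)/\|w\|_p^p$, then $u=0$.
3. If $M=\operatorname{ess\,sup}u\in(0,\infty)$, then $F(M)>F(s)$ for all $s\in[0,M)$.

Part 1 also holds for $N=1$ in case (NL), provided $\int_{|z|>\operatorname{diam}\Omega}K>0$.

Thus the corollary contains the theorem of [6]. Its restrictions on the kernel and the dimension are necessary.

**Proposition 6.**

1. If the first term of $E$ is absent and $\int K<\infty$, then for large $\mu$ the nonlinearity $f(s)=-\mu\sin s$, which has $F\le0$, admits a nonzero bounded weak solution in every nonempty bounded open set.
2. If $N=1$, there is a continuous $f$ with $F\le0$ for which (P) has a nonzero solution in an interval.

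**Method and credit.** The proof of Theorem 4 is a variational counterpart of the sweeping argument of [1, 2], which goes back to Serrin. We estimate the energy of the maximum of many translates of $u$ itself. This needs no barrier, no strong maximum principle and no regularity theory. The reduction to radial solutions in Theorem 2 follows an idea of [3]. Theorem 3 uses a contact-set argument in the spirit of Alexandrov, Bakelman and Pucci. Discontinuous stationary solutions for integrable kernels, as in Proposition 6, are a known phenomenon [9].

## 2. Proof of Theorem 4

In case (L), for a.e. $y$ we have $v(y)^p\le p\int|u|^{p-1}|\partial_tu|\,dt$. In case (NL), $v$ is bounded and has bounded support. So $v\in L^p$ in both cases.

Fix $a>0$ and put

$$g=(u-a)^+,\qquad w=(v-a)^+=\operatorname{ess\,sup}_tg,\qquad e=(0,\dots,0,1).$$

We use the standard lattice inequality

$$E(u_1\vee u_2)+E(u_1\wedge u_2)\le E(u_1)+E(u_2). \tag{3}$$

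For the local term it is an equality. For the nonlocal term, the numbers $\delta_z(u_1\vee u_2)$ and $\delta_z(u_1\wedge u_2)$ lie between $\delta_zu_1$ and $\delta_zu_2$ and have the same sum, so convexity applies. Since $E$ is unchanged by adding constants, (3) holds for $u_1,u_2\in X+\mathbb R$.

### Step 1. Test functions

*If $\varphi\in X$ and $0\le\varphi\le g$, then $f(u)\varphi\in L^1$ and (1) holds for $\varphi$.*

Take $u_n\in C_c^\infty(\Omega)$ with $u_n\to u$ in $X$ and a.e., and let $\varphi_n=\varphi\wedge u_n^+$. Each $\varphi_n$ is bounded and has compact support in $\Omega$, so (1) holds for it by mollification.

By (3), the sequence $\varphi_n$ is bounded in $X$. It converges to $\varphi$ a.e. and in $L^p$, hence weakly in $X$. Admissibility gives $f(u)^+\varphi\in L^1$. Fatou's lemma, applied in (1) for $\varphi_n$, then gives $f(u)^-\varphi\in L^1$. Dominated convergence proves the claim.

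### Step 2. The cost of taking one maximum

Let $0\le\zeta\in X$ and $\varphi=(g-\zeta)^+$. Then

$$u\vee(\zeta+a)=(g\vee\zeta)+a,\qquad u\wedge(\zeta+a)=u-\varphi .$$

So (3) gives $E(g\vee\zeta)-E(\zeta)\le E(u)-E(u-\varphi)$. By convexity,

$$\mathcal R(\varphi):=E(u-\varphi)-E(u)+\langle E'(u),\varphi\rangle\ge0 .$$

Using Step 1, we obtain

$$E(g\vee\zeta)-E(\zeta)+\mathcal R(\varphi)\le\int f(u)\varphi\,dx. \tag{4}$$

### Step 3. Iteration

Let $h=2^{-n}$ with $n\in\mathbb N$, and set

$$g_j(x)=g(x-jhe),\qquad U_k=\max_{0\le j\le k}g_j,\qquad \varphi_k=\Big(g-\max_{1\le j\le k}g_j\Big)^+ .$$

Apply (4) with $\zeta=U_{k-1}(\cdot-he)$. Since $E$ is invariant under translations in $t$,

$$E(U_k)-E(U_{k-1})+\mathcal R(\varphi_k)\le\int f(u)\varphi_k\,dx .$$

As $k\to\infty$, $\varphi_k$ decreases to $\varphi^h:=(g-\sup_{j\ge1}g_j)^+$. Since $f(u)g\in L^1$, the right side tends to

$$I_h:=\int f(u)\varphi^h\,dx .$$

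Sum the first $k$ inequalities and divide by $k$. As $E$ and $\mathcal R$ are nonnegative, we get

$$\limsup_{k\to\infty}\frac{E(U_k)}k\le I_h,\qquad \liminf_{k\to\infty}\mathcal R(\varphi_k)\le I_h. \tag{5}$$

### Step 4. The energy per unit length

Let $V_h=\sup_{j\in\mathbb Z}g_j$, so that $g\le V_h\le w$ a.e. As $h=2^{-n}\downarrow0$, the functions $V_h$ increase to a function invariant under all dyadic translations in $t$. This limit is a.e. independent of $t$, and it lies between $g$ and $w$. Therefore

$$V_h\uparrow w\quad\text{a.e.} \tag{6}$$

Let $S=\mathbb R^{N-1}\times(0,1)$, and let $E_S$ be $E$ with the $x$-integrations restricted to $S$. The functional $E_S$ is lower semicontinuous along sequences that converge a.e. in $\mathbb R^N$ and in $L^p(S)$. For the nonlocal term this is Fatou's lemma. For the local term it follows from weak compactness in $W^{1,p}(S)$ and convexity.

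Put $W_{l,l'}=\max_{-l\le j\le l'}g_j$. For integers $0\le i\le kh$ we have $U_k(\cdot+ie)=W_{i/h,\,k-i/h}$. Hence

$$E(U_k)\ge\sum_{0\le i\le kh}E_S\big(W_{i/h,\,k-i/h}\big).$$

For fixed $h$ and $L$, both indices exceed $L$ in $kh-O(1)$ of these terms. So (5) yields

$$\liminf_{l,l'\to\infty}E_S(W_{l,l'})\le I_h/h .$$

Now $W_{l,l'}\to V_h$ a.e., and all these functions are dominated by $w\in L^p(S)$. Applying lower semicontinuity twice, we find $E_S(V_h)\le I_h/h$ and then

$$E_0(w)=E_S(w)\le\liminf_{h\to0}I_h/h. \tag{7}$$

If the right side is finite, then $w\in Y(\omega)$. This is clear in case (NL). In case (L), each $W_{l,l'}$ lies in $W_0^{1,p}(\omega\times\mathbb R)$, so its average over $t\in(0,1)$ lies in $W^{1,p}_0(\omega)$. This property passes to weak limits in $W^{1,p}(S)$, hence to $V_h$ and to $w$.

### Step 5. The limit of $I_h/h$

Put $H(s)=F(a+s)-F(a)$. We claim that

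$$\limsup_{h\to0}I_h/h\le\int_{\mathbb R^{N-1}}H(w)\,dy<\infty. \tag{8}$$

**Case (L).** For a.e. $y$, the function $g(y,\cdot)$ is absolutely continuous with compact support. So $m(y,t)=\max_{s\le t}g(y,s)$ is absolutely continuous and nondecreasing in $t$, and runs from $0$ to $w(y)$.

We first check that $\varphi^h/h\to\partial_tm$ a.e. At a point where $g<m$, we have $\partial_tm=0$, and $\varphi^h=0$ for small $h$ by continuity in $t$. At a point where $g=m$ and both are differentiable in $t$, their derivatives agree because $m-g\ge0$. At such a point,

$$m(y,t)-m(y,t-h)\le\varphi^h(y,t)\le g(y,t)-g(y,t-h),$$

which gives the convergence.

Moreover $0\le\varphi^h/h\le|g-g_1|/h$, and the right side converges in $L^p(\mathbb R^N)$. Hence $\varphi^h/h\to\partial_tm$ in $L^p$. All these functions $\varphi^h$ vanish outside $\{u>a\}$, and $f(u)^+\in L^{p'}(\{u>a\})$. Using Hölder's inequality for $f(u)^+$ and Fatou's lemma for $f(u)^-$, we obtain

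$$\limsup_{h\to0}I_h/h\le\int f(u)\,\partial_tm\,dx<\infty .$$

Finally, $u=a+m$ a.e. on $\{\partial_tm\ne0\}$. So for a.e. $y$,

$$\int f(u)\,\partial_tm\,dt=\int f(a+m)\,\partial_tm\,dt=H(w(y)).$$

This proves (8).

**Case (NL).** Let $M=\|u\|_\infty$; we may assume $a<M$. Put $m_h=\sup_{j\ge0}g_j$. Then $\varphi^h=m_h-m_h(\cdot-he)$, and $u=a+m_h$ wherever $\varphi^h>0$.

Let $\Theta$ be continuous with $\Theta(0)=0$. Telescoping along each progression $x+h\mathbb Ze$ gives

$$\int_{\mathbb R^N}\big[\Theta(m_h)-\Theta(m_h-\varphi^h)\big]dx=h\int_S\Theta(V_h)\,dx. \tag{9}$$

The sums involved are finite because $\Omega$ is bounded. With $\Theta(s)=s$, we get $\int\varphi^h\le Ch$, and hence $I_h\le Ch$.

Let $\sigma$ be the modulus of continuity of $f$ on $[0,M]$. With $\Theta=H$, identity (9) gives, for every $\varepsilon>0$,

$$\Big|I_h-h\int_SH(V_h)\Big|\le\int\sigma(\varphi^h)\,\varphi^h\le C\sigma(2\varepsilon)h+C\,|\{\varphi^h>2\varepsilon\}|. \tag{10}$$

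We show that the last measure is $o(h)$. We have $\mathcal R(\varphi)=\iint B(\delta_zu,\delta_z\varphi)K\,dz\,dx$, where

$$B(\xi,\eta)=\tfrac1p|\xi-\eta|^p-\tfrac1p|\xi|^p+|\xi|^{p-2}\xi\eta\ge0 .$$

By strict convexity and compactness, $B\ge c_\varepsilon>0$ when $|\xi|\le2M$ and $\varepsilon\le|\eta|\le M$. Thus (5) and Fatou's lemma give

$$c_\varepsilon\iint\mathbf 1_{\{|\delta_z\varphi^h|\ge\varepsilon\}}K\,dz\,dx\le I_h\le Ch .$$

The set $Z=\{\varphi^h>\varepsilon\}$ has measure at most $Ch/\varepsilon$. If $\varphi^h(x)>2\varepsilon$ and $x+z\notin Z$, then $|\delta_z\varphi^h(x)|\ge\varepsilon$. So, for every $T>0$,

$$c_\varepsilon\,|\{\varphi^h>2\varepsilon\}|\,\Big(\int\min(K,T)\,dz-T|Z|\Big)\le Ch .$$

Divide by $h$, let $h\to0$, and then let $T\to\infty$. Since $\int K=\infty$, we get $|\{\varphi^h>2\varepsilon\}|=o(h)$.

As $\varepsilon$ is arbitrary, (10), (6) and dominated convergence give $I_h/h\to\int H(w)\,dy$. This proves (8).

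### Step 6. Conclusion

By (7) and (8), for every $b>0$ we have $(v-b)^+\in Y(\omega)$ and

$$E_0((v-b)^+)\le\int_{\{v>b\}}\big(F(v)-F(b)\big)dy .$$

Given $0<\varepsilon<a$, choose $b\in[\varepsilon,a]$ maximizing $F$ on $[\varepsilon,a]$. The integrand is nonpositive on $\{b<v\le a\}$, and $E_0((v-a)^+)\le E_0((v-b)^+)$. Hence

$$E_0((v-a)^+)\le\int_{\{v>a\}}\Big(F(v)-\max_{[\varepsilon,a]}F\Big)dy .$$

Since $|\{v>a\}|<\infty$, letting $\varepsilon\to0$ gives (2). ∎

## 3. Consequences of the projection inequality

The function $-u$ solves the problem with data $A(y,-\xi)$ and $-f(-s)$, whose primitive is $F(-s)$. All our nonexistence hypotheses are invariant under this change. It therefore suffices in each case to prove $u^+=0$.

### Proof of Corollary 5

For $N\ge2$, a function $w\in L^p(\mathbb R^{N-1})$ with $E_0(w)=0$ is constant or has a nonzero period, so it vanishes. Part 1 now follows from (2).

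For part 2, let $\lambda_0$ be the infimum in the statement. By (2),

$$\lambda_0\int\big((v-a)^+\big)^p\le\lambda\int_{\{v>a\}}v^p .$$

Letting $a\to0$ gives $v=0$.

For part 3, the left side of (2) is positive when $0<a<M$. Hence $\max_{[a,M]}F>\max_{[0,a]}F$ for every such $a$. So the maximum of $F$ on $[0,M]$ is attained only at $M$.

Finally, let $N=1$ in case (NL). Put $d=\operatorname{diam}\Omega$ and $\kappa=\int_{|z|>d}K>0$. On $X_0(\Omega)$, the region $|z|>d$ contributes exactly $\frac{2\kappa}p\int|u|^p$ to $E$. So $u$ solves the problem with kernel $K\mathbf 1_{|z|\le d}$ and primitive $F_1(s)=F(s)-\frac{2\kappa}p|s|^p$. If the number $v$ were positive, (2) would give $F_1(v)\ge0$, contradicting $F\le0$. ∎

### Proof of Theorem 1

Assume (H). Since $G(\varepsilon w)=-\varepsilon f(0)\int w+O(\varepsilon^2)$, we have $f(0)=0$. Thus $|f(s)|\le C|s|$ on bounded sets. By approximation with uniformly bounded test functions, (H) extends to $H_0^1(\omega)\cap L^\infty$.

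Let $u$ solve (P), and extend it by zero. Testing with the compactly supported functions $(|u|-\varepsilon)^+\operatorname{sign}u$ shows that $u\in H_0^1(\Omega)$. So $u$ is admissible for $A=\frac12|\xi|^2$ and $K=0$.

The function $v(y)=\max_tu^+(y,t)$ is continuous with bounded support. Letting $a\to0$ in (2) gives $v\in H_0^1(\omega)$ and $G(v)\le0$. Hence $v$ minimizes $G$ on $H_0^1(\omega)\cap L^\infty$, and therefore $-\Delta v=f(v)$ in $\omega$.

Regard $v$ as a function of $(y,t)$. Then $v-u\ge0$ solves $-\Delta(v-u)=c(x)(v-u)$ in $\Omega$, with $c$ bounded. Suppose $v(y)>0$ for some $y$. The set $\{t:u(y,t)=v(y)\}$ is nonempty and compact, and its points $(y,t)$ lie in $\Omega$. By the strong maximum principle it is also open in $\mathbb R$, which is impossible. So $v=0$.

For the converse, let $w\in C_c^\infty(\omega)$ satisfy $G(w)<0$. Let $\chi_L$ be a cutoff with values in $[0,1]$, equal to $1$ on $[0,L]$, supported in $[-1,L+1]$, and with $|\chi_L'|\le2$. The function $U=w(y)\chi_L(t)$ satisfies

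$$\int\Big(\tfrac12|\nabla U|^2-F(U)\Big)dx=L\,G(w)+O(1)<0$$

for large $L$. Choose a smooth bounded domain $\Omega\subset\omega\times\mathbb R$ containing its support.

For $T>\|w\|_\infty$, replace $f$ by the bounded function $f_T(s)=f(\max(-T,\min(s,T)))$. The corresponding energy has a minimizer $u$ in $H_0^1(\Omega)$. Its energy is negative, so $u\neq0$. Kato's inequality gives $-\Delta|u|\le C$ with $C$ independent of $T$. Thus $\|u\|_\infty$ is bounded independently of $T$, and $u$ solves (P) when $T$ is large. ∎

### Proof of Proposition 6

For part 1, note that $X_0(\Omega)=L^p(\Omega)$. Consider the closed, bounded, convex set

$$\mathcal C=\{u:\ 3\pi/2\le u\le5\pi/2\text{ in }\Omega,\ \ u=0\text{ outside }\Omega\}.$$

For $u\in\mathcal C$, the derivative $E'(u)$ is a function bounded by $C_0=2\|K\|_1(5\pi/2)^{p-1}$. Take $\mu>C_0$. The functional $E(u)+\mu\int_\Omega(1-\cos u)$ is convex and continuous on $\mathcal C$, so it has a minimizer $u$.

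Almost everywhere in $\Omega$, the function $E'(u)+\mu\sin u$ is nonpositive where $u>3\pi/2$ and nonnegative where $u<5\pi/2$. Since $\mu>C_0$, the sets $\{u=5\pi/2\}$ and $\{u=3\pi/2\}$ are null. Hence $E'(u)=-\mu\sin u$ in $\Omega$.

For part 2, take $F(s)=-\big((s(1-s))^+\big)^{3/2}$, which is $C^1$. Since $\int_0^1(-2F)^{-1/2}ds<\infty$, the equation $u'=\sqrt{-2F(u)}$ has a solution rising from $0$ to $1$ on a finite interval. Reflect it about the right endpoint. The result is a nonzero $C^2$ solution of (P). ∎

## 4. Proof of Theorem 2

By scaling, we assume $R^2=\Lambda_N$, so the claimed threshold is $\lambda=1$.

Let $u$ be a radial solution in $B_R$ and put $q=-u'$. Then $q'+\frac{N-1}rq=f(u)$, so $(q^2+2F(u))'=-2(N-1)q^2/r$. Thus

$$2F(u(r))=q(R)^2+\Gamma[q](r),\qquad \Gamma[q](r):=2(N-1)\int_r^R\frac{q(s)^2}s\,ds-q(r)^2. \tag{11}$$

### 4.1 The extremal profile

Let $N\ge3$. Let $\phi$ be the radial solution of $-\Delta\phi=\phi$ with $\phi(0)=1$, and let $j$ be its first zero. On $(0,j)$ we have

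$$\beta=-\frac{\phi'}{\phi}>0,\qquad \beta'=1+\beta^2-\frac{N-1}r\beta,\qquad \beta(r)\sim \frac rN\ \text{ as } r\to0 .$$

The positive function $\psi=r^{N-1}/\beta$ tends to $0$ at both ends of $(0,j)$, and

$$\frac{\psi'}\psi=\frac{N-1}r-\frac{\beta'}\beta=\frac{2(N-1)}r-\frac{1+\beta^2}\beta. \tag{12}$$

This is positive near $0$. So $\rho$ exists, lies in $(0,j)$, and is the first zero of $\psi'$. Put $c=-\phi'(\rho)/\rho$ and

$$u_*(r)=\begin{cases}\phi(r),&0\le r\le\rho,\\ \frac c2(R^2-r^2),&\rho\le r\le R.\end{cases}$$

Since $R^2=\rho^2+2\rho/\beta(\rho)$, the function $u_*$ is $C^1$.

For $N=2$, put $\rho=0$, $c=\frac12$ and $u_*=\frac c2(R^2-r^2)=1-r^2/4$.

Let $q_*=-u_*'$. We claim that

$$\Gamma[q_*]\le u_*^2\ \text{ on }[0,R],\qquad \Gamma[q_*](R)<0. \tag{13}$$

On $[\rho,R]$, direct integration gives $\Gamma[q_*]=2Nc\,u_*-c^2R^2$, which is negative at $R$. For $N=2$ this equals $2u_*-1\le u_*^2$, proving (13).

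For $N\ge3$, the equation defining $\rho$ gives

$$\Gamma[q_*](\rho)=\phi(\rho)^2\Big(\frac{2(N-1)\beta(\rho)}\rho-\beta(\rho)^2\Big)=\phi(\rho)^2 .$$

On $(0,\rho)$, both $\Gamma[q_*]$ and $u_*^2$ have derivative $-2q_*u_*$, so they coincide there. Also

$$Nc=N\rho^{-N}\int_0^\rho s^{N-1}\phi\,ds\ge\phi(\rho).$$

So the polynomial $s^2-2Ncs+c^2R^2$ decreases on $[0,\phi(\rho)]$, and it vanishes at the right endpoint. This proves (13) on $[\rho,R]$.

### 4.2 Nonexistence

Suppose $2F(s)\le s^2$, which forces $f(0)=0$. Suppose that $\tilde u$ solves (P) in $\Omega\subset B_R$, with $M=\max\tilde u>0$.

*Reduction to a radial solution.* Subtract $C(s-M)^+$ from $f$, with $C\geq0$ so large that $f(M+1)\le0$. This preserves both the solution $\tilde u$ and the bound on $F$. Let $L>0$ be a Lipschitz constant of $f$ on $[\min\tilde u,M+1]$. Starting from $u_0=M+1$, solve

$$-\Delta u_{k+1}+Lu_{k+1}=f(u_k)+Lu_k\ \text{ in }B_R,\qquad u_{k+1}=0\ \text{ on }\partial B_R .$$

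The $u_k$ are radial. By induction and the maximum principle, they are nonnegative, decrease with $k$, and satisfy $u_k\ge\tilde u$ in $\Omega$. By elliptic estimates, they converge to a nonzero radial solution $u\in C^2(\overline B_R)$. By (11), with $q=-u'$,

$$q(R)^2+\Gamma[q]\le u^2\quad\text{on }[0,R]. \tag{14}$$

*The case $N=2$.* Here $R=2$. Inequality (14) at $r=0$ and the Cauchy–Schwarz inequality give

$$q(R)^2+2\int_0^R\frac{q^2}s\,ds\le\Big(\int_0^Rq\,ds\Big)^2\le2\int_0^R\frac{q^2}s\,ds .$$

So $q(R)=0$, and equality forces $q$ to be a multiple of $s$. Hence $u=0$, a contradiction.

*The case $N\ge3$.* Keep $\psi$ on $[0,\rho]$ and redefine it as the constant $\psi(\rho)$ on $[\rho,R]$. Then $\psi$ is $C^1$ and nondecreasing, with $\psi(0)=0$. On $(0,R)$ define the continuous functions

$$\alpha=\frac{2(N-1)\psi}r-\psi',\qquad b=\frac{q_*}{u_*} .$$

On $(0,\rho)$ we have $b=\beta$ and, by (12), $\alpha b=\psi(1+\beta^2)$. On $(\rho,R)$ we have $b=2r/(R^2-r^2)$ and $\alpha b=4(N-1)\psi(\rho)/(R^2-r^2)$. Thus $\alpha>0$. Differentiating, and using (12) on the first interval, we find on both intervals that

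$$(\alpha b)'=\psi'+\alpha b^2 .$$

Consequently,

$$(\alpha b\,u^2)'=\psi'u^2-\alpha q^2+\alpha(q-bu)^2 .$$

The function $\alpha bu^2$ tends to $0$ at both endpoints, because $\psi(0)=0$ and $u=O(R-r)$. Therefore

$$\int_0^R(\alpha q^2-\psi'u^2)\,dr=\int_0^R\alpha(q-bu)^2\,dr .$$

Now multiply (14) by $\psi'\ge0$ and integrate. By Fubini's theorem, $\int_0^R\Gamma[q]\psi'=\int_0^R\alpha q^2$. We obtain

$$\psi(R)\,q(R)^2+\int_0^R\alpha(q-bu)^2\,dr\le0 .$$

Hence $q=bu$, so $u$ is a multiple of $u_*$. Also $q(R)=0$, whereas $q_*(R)>0$. So $u=0$, a contradiction.

### 4.3 Existence above the threshold

Let $\lambda>1$. By (13), the continuous function $\lambda u_*^2-\Gamma[q_*]$ has a positive minimum on $[0,R]$.

For small $\delta>0$, choose uniformly bounded functions $q_\delta\in C^\infty[0,R]$, positive on $(0,R]$, such that:

* $q_\delta=q_*$ on a fixed neighbourhood of $0$;
* $\sup_{[0,R-\delta]}|q_\delta-q_*|\to0$ as $\delta\to0$;
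* $r^{N-1}q_\delta$ is nonincreasing on $[R-\delta,R]$ and constant near $R$, with $q_\delta(R)=\delta$.

To construct them, freeze $r^{N-1}q_*$ at $r=R-2\delta$, lower it monotonically to $R^{N-1}\delta$ inside $(R-\delta,R)$, and smooth the corners.

The function $u_\delta(r)=\int_r^Rq_\delta$ is strictly decreasing. With $M=u_\delta(0)$, define $f$ on $[0,M]$ by

$$f(u_\delta(r))=r^{1-N}\big(r^{N-1}q_\delta\big)' .$$

Then $u_\delta$ is a positive solution of (P) in $B_R$. The function $f$ is smooth, vanishes near $0$, and is affine near $M$.

On $[0,u_\delta(R-\delta)]$ we have $f\le0$, and hence $F\le0$. For $r\in[0,R-\delta]$, identity (11) gives

$$2F(u_\delta)=\delta^2+\Gamma[q_\delta]=\Gamma[q_*]+o(1),\qquad u_\delta=u_*+o(1),$$

uniformly in $r$. So for small $\delta$ we have $2F(s)\le\lambda s^2$ on $[0,M]$, with strict inequality at $M$.

Extend $f$ by zero for $s<0$. Beyond $M$, continue it affinely and cut it off smoothly within a sufficiently short interval. Then $f\in C^\infty(\mathbb R)$ and $2F(s)\le\lambda s^2$ on $\mathbb R$. ∎

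## 5. Proof of Theorem 3

Extend $u$ by zero. On the open set $D=\{u>0,\ \nabla u\ne0\}$, consider the $C^1$ map

$$\Psi=\Big(u,-\frac{\nabla u}{|\nabla u|}\Big):D\to(0,M)\times\mathbb S^1 .$$

At a given point, let $\tau$ be a unit vector orthogonal to $\nabla u$. In the direction $\tau$, the derivative of $u$ is zero and the normal turns at the rate $|u_{\tau\tau}|/|\nabla u|$. So the absolute Jacobian of $\Psi$ is $\mathcal J=|u_{\tau\tau}|$. Put

$$n(s,\theta)=\sum_{x\in\Psi^{-1}(s,\theta)}\frac1{\mathcal J(x)}\in[0,\infty].$$

The critical values of $\Psi$ form a null set. The area formula therefore shows that $n$ is measurable and

$$\int_{\mathbb S^1}\!\int_0^Mn\,ds\,d\theta=|\{x\in D:\mathcal J(x)>0\}|\le|\Omega|. \tag{15}$$

We claim that for a.e. $\theta$,

$$\int_0^M\frac{ds}{n(s,\theta)}\le F(M). \tag{16}$$

Fix $\theta$ such that $n(\cdot,\theta)$ is measurable, and let $\tau\perp\theta$ be a unit vector. Define

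$$m(t)=\max\{u(x+t\theta):\ x\cdot\theta\ge0\}.$$

This function is continuous and nonincreasing. It equals $M$ for very negative $t$ and $0$ for large $t$.

On the interval $I=\{m>0\}$, the function $m$ is locally semiconvex. Indeed, near $t_0\in I$ only those $x$ with $u(x+t_0\theta)\ge m(t_0)/2$ matter, and $D^2u$ is bounded near the compact set $\{u\ge m(t_0)/2\}\subset\Omega$.

It follows that $m$ has a second-order expansion at a.e. point of $I$. Also, the distributional derivative of $m'$ is $m''\,dt$ plus a nonnegative singular measure. Since $m'\le0$, the chain rule for BV functions gives $(m'^2/2)'\le m'm''\,dt$ as measures. As $m'=0$ near $-\infty$, we obtain $\int_{-\infty}^Tm''|m'|\,dt\le0$ for $T\in I$. Hence

$$\int_{-\infty}^T\big(m''+f(m)\big)|m'|\,dt\le F(M)-F(m(T)). \tag{17}$$

Let $t\in I$ be a point of second-order expansion with $m'(t)<0$. Let $x$ maximize $u$ on the half-plane $\{x\cdot\theta\ge t\}$. For all real $\sigma$,

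$$u(x+\sigma\theta)\le m(t+\sigma),\qquad u(x+\sigma\tau)\le u(x),$$

with equality at $\sigma=0$. So at $x$ we have

$$u_\theta=m'(t),\qquad u_{\theta\theta}\le m''(t),\qquad u_\tau=0,\qquad u_{\tau\tau}\le0 .$$

Thus $\Psi(x)=(m(t),\theta)$. Using the equation,

$$\frac1{n(m(t),\theta)}\le\mathcal J(x)=-u_{\tau\tau}=u_{\theta\theta}+f(u)\le m''(t)+f(m(t)).$$

Insert this in (17), substitute $s=m(t)$, and let $T$ tend to the right endpoint of $I$. This proves (16).

By (15), (16) and the Cauchy–Schwarz inequality,

$$(2\pi M)^2\le\iint n\cdot\iint\frac1n\le2\pi\,|\Omega|\,F(M),$$

which is the asserted inequality.

If $2F(s)\le\lambda s^2$ and $u\ne0$ is a solution, apply this inequality to $u$ or $-u$. It gives $\lambda\ge4\pi/|\Omega|$, so $\lambda^*(\Omega)\ge4\pi/|\Omega|$. By Theorem 2, $\lambda^*(B_R)=4/R^2=4\pi/|B_R|$. In particular, the constant $2\pi$ cannot be increased. ∎
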